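# A short proof of the linear instability of the Z-pinch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bian, Guo and Tice proved that every ideal compressible Z-pinch surrounded by vacuum has an exponentially growing normal mode. We give a much shorter proof, under weaker hypotheses. We write the energy as a nonnegative form minus a form that is weakly continuous by dominated convergence. A single test function then gives sausage instability, kink instability and ill-posedness. We also correct the range of wave numbers in the original statement, and show that its sufficient condition for bounded growth rates is necessary.

## 1. The problem and the result

### 1.1 Setting

The plasma fills $r<a$, the vacuum fills $a<r<b$, and $z$ is $2\pi$-periodic. Fix $\gamma>1$ and $A>0$. We assume throughout that the pressure satisfies

$$
\begin{gathered}
p\in C^1([0,a])\cap C^2([0,a)),\qquad p>0\text{ on }[0,a),\qquad p(a)=0,\qquad p'\le0\text{ near }a,\\
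B(r)^2:=-\frac2{r^2}\int_0^r s^2p'(s)\,ds\ \ge 0 .
\end{gathered}\tag{H}
$$

The density is $\rho=(p/A)^{1/\gamma}$. The magnetic field is $\mathbf B=Be_\theta$ in the plasma and $\widehat{\mathbf B}=aB(a)r^{-1}e_\theta$ in the vacuum.

Let $g$ be the displacement, let $Q=\nabla\times(g\times\mathbf B)$, and let $\widehat Q$ be the perturbation of the vacuum field. The linearized ideal MHD system is

$$
\begin{aligned}
&\rho g_{tt}=\nabla(g\cdot\nabla p+\gamma p\,\nabla\!\cdot g)+(\nabla\times\mathbf B)\times Q+(\nabla\times Q)\times\mathbf B &&(r<a),\\
&\nabla\cdot\widehat Q=0,\qquad \nabla\times\widehat Q=0 &&(a<r<b),\\
&\widehat Q_r=e_r\cdot\nabla\times(g\times\widehat{\mathbf B}) &&(r=a),\\
&-\gamma p\,\nabla\!\cdot g+\mathbf B\cdot Q+\tfrac12 g\cdot\nabla|\mathbf B|^2=\widehat{\mathbf B}\cdot\widehat Q+\tfrac12 g\cdot\nabla|\widehat{\mathbf B}|^2 &&(r=a),\\
&\widehat Q_r=0&&(r=b).
\end{aligned}\tag{L}
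$$

A *growing mode* is a nonzero solution of the form

$$
g=(\xi e_r-i\zeta e_\theta+i\eta e_z)\,e^{\mu t+i(m\theta+kz)},\qquad \mu>0,\quad m,k\in\mathbb Z,
$$

where $u=(\xi,\eta,\zeta)$ is a real function of $r$. Write

$$
\langle f\rangle=\int_0^a f\,r\,dr,\qquad D=\xi'+\frac\xi r-k\eta+\frac{m\zeta}r,\qquad M=\xi'-\frac\xi r-k\eta,
$$

and define the quadratic forms

$$
\begin{aligned}
J(u)&=\big\langle\rho(\xi^2+\eta^2+\zeta^2)\big\rangle,\\
P(u)&=\Big\langle\gamma pD^2+B^2M^2+\frac{m^2B^2}{r^2}(\xi^2+\eta^2)\Big\rangle,\\
E(u)&=P(u)+\int_0^a2p'\xi^2\,dr+\Lambda\,\xi(a)^2 .
\end{aligned}\tag{1}
$$

The last term is the vacuum energy. For $m=0$, all terms containing $\Lambda$ are omitted. For $m\ne0$,

$$
\Lambda=m^2B(a)^2\min_{\substack{\psi\in H^1(a,b)\\ \psi(a)=1,\ \psi(b)=0}}V(\psi),\qquad V(\psi)=\int_a^b\Big(\frac{\psi^2}r+\frac{r\psi'^2}{m^2+k^2r^2}\Big)dr .
$$

Let $\mathcal D$ consist of the smooth $u$ on $[0,a]$ with $\xi(0)=\zeta(0)=0$, and with $\zeta\equiv0$ if $m=0$. Let $\mathcal H$ be its completion in the norm $\|u\|^2=P(u)+J(u)$. Set

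$$
\lambda_{m,k}=\inf_{0\neq u\in\mathcal D}\frac{E(u)}{J(u)} .
$$

These are the spaces and the numbers $\lambda_{m,k}$ of [2], in different notation (Appendix B). Finally, put

$$
h_0=2p'+\frac{4\gamma p}r,\qquad h_m=2p'+\frac{m^2B^2}r\quad(m\neq0).
$$

### 1.2 Previous results

The energy principle is due to Bernstein, Frieman, Kruskal and Kulsrud [1]. The criteria for the energy of a Z-pinch to take negative values are classical; see Kadomtsev [5] and Tayler [8]. Negative energy alone does not produce a normal mode, because the infimum must be attained. The problem degenerates at $r=a$, where $p$ and $\rho$ vanish. It is also singular on the axis, and such singularities can contribute essential spectrum in MHD [6].

Bian, Guo and Tice overcame these difficulties. They assume (H), $p\in C^{2,1}([0,a])$, and $p/p'\to0$ as $r\to a$. Their equilibria also have finite current on the axis, so that $p'(0)=0$ [2, Lemma 2.1]. Their main theorem [2, Theorem 2.8] asserts that:

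1. there is a growing mode for $m=0$ and any $k$;
2. there is one, with rate $\sqrt{-\lambda_{m,k}}$, for $m\neq0$ and any $k$ if $h_m$ is negative somewhere;
3. the growth rates are bounded if $|p'|\le C\rho$ near $a$.

They also show that $\lambda_{0,k}\to-\infty$ if $p=C(a-r)^\beta$ near $a$, with $\beta\ge1$ and $\gamma(\beta-1)<\beta$ [2, Theorem 2.9].

I know of no other proof in this setting. Bian's recent paper [3] passes from linear to nonlinear instability, and refers to [2] for the linear instability.

### 1.3 The result

**Theorem.** *Assume* (H).

**(A)** *Whenever $\lambda_{m,k}<0$, it is finite and is attained in $\mathcal H$. Every minimizer is $C^2$ on $(0,a)$, is smooth where $p$ is smooth, and gives a growing mode of* (L) *with rate $\mu_{m,k}=\sqrt{-\lambda_{m,k}}$.*

**(B)** *$\lambda_{0,k}<0$ for every $k\ne0$.*

**(C)** *Let $m\ne0$. If $h_m$ is negative somewhere, there is an integer $k_m\ge1$ such that $\lambda_{m,k}<0$ exactly when $|k|\ge k_m$. This always happens for $m=\pm1$. If $h_m\ge0$ everywhere, then $\lambda_{m,k}\ge0$ for all $k$.*

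**(D)** *If $p'(0)=0$ and $|p'|\le C\rho$ near $a$, then*

$$
0<\sup_{\lambda_{m,k}<0}\mu_{m,k}^2\le\sup_{0<r<a}\frac{-2p'}{r\rho}<\infty .
$$

**(E)** *Both conditions in* (D) *are necessary. As $|k|\to\infty$, we have $\lambda_{0,k}\to-\infty$ if $|p'|/\rho$ is unbounded near $a$, and $\lambda_{1,k}\to-\infty$ if $p'(0)\ne0$.*

The words "any $k$" in [2, Theorem 2.8] cannot be taken literally. The proofs there divide by $k$ when $m=0$, and let $k\to\infty$ when $m\ne0$. The next proposition shows that the restrictions in (B) and (C) are unavoidable.

**Proposition.** *If $k^2b^2\le m^2(m^2-1)$, then $\lambda_{m,k}\ge0$. In particular, $\lambda_{m,0}\ge0$ for every $m$.*

For example, take $a=1$, $b=2$ and $p=1-r^4$. This satisfies all the hypotheses of [2], and $h_2=-\frac83r^3<0$. Nevertheless $\lambda_{2,\pm1}\ge0$.

Thus (A)–(D) prove the main theorem of [2] for every pair $(m,k)$ for which it is true, and (E) contains its ill-posedness theorem.

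### 1.4 What is new

The main contribution is the proof of (A). The argument in [2, §§3.2–3.3] runs through thirteen lemmas and propositions. It uses a weighted boundary inequality, two compact embeddings, two lower bounds and two minimizations. It also needs Taylor expansions of the energy at the axis, treated separately for $|m|=1$ and $|m|\ge2$.

Here one lemma splits the energy as $E=S-K$, with $K$ weakly continuous by a pointwise bound and dominated convergence. We then normalize $K$ instead of $J$, as in the Birman–Schwinger method. This gives the lower bound and the minimizer in one step.

The hypotheses $p/p'\to0$ and $p\in C^{2,1}$ are dropped, and $p'(0)=0$ is used only in (D). The Proposition, the threshold in (C) and the general converse (E) are not in [2].

## 2. Splitting the energy

We write $f\lesssim g$ for $f\le Cg$, where $C$ may depend on the equilibrium and on $m,k$. We use the following consequences of (H):

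$$
(B^2)'=-2p'-\frac{2B^2}r,\qquad B^2\lesssim r,\qquad \frac{B^2}r=(B^2)'+O(r),\tag{2}
$$

$$
p\lesssim\rho,\qquad 1\lesssim p+B^2,\qquad \int_s^a|p'|\,dr\lesssim p(s).\tag{3}
$$

For (2), differentiate $r^2B^2$, and note that $p'=p'(0)+O(r)$ gives $B^2=-\frac23p'(0)r+O(r^2)$.

The first bound in (3) holds because $\gamma>1$. The second holds because $B(a)>0$: near $a$, the function $r^2B^2$ is nonnegative, nondecreasing and nonconstant. The third is an equality near $a$, and elsewhere $p$ is bounded below.

On compact subintervals of $(0,a)$, the norm $\|u\|$ controls $u$ and $D$ in $L^2$, and hence $\xi$ in $H^1$. So $\mathcal H$ is a space of functions, $J(u)>0$ for $u\neq0$, and $u\mapsto\xi(r)$ is a bounded linear functional for $0<r<a$. In particular:

> If $u_n\rightharpoonup u$ in $\mathcal H$, then $\|u_n\|$ is bounded and $\xi_n\to\xi$ pointwise on $(0,a)$.

**Lemma.** *We have $E=S-K$, where $S$ and $K$ are nonnegative bounded quadratic forms on $\mathcal H$ such that*

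(i) *$K(u_n)\to K(u)$ whenever $u_n\rightharpoonup u$;*

(ii) *$\|u\|^2\lesssim S(u)+K(u)+J(u)$ if $k\ne0$.*

**Proof.** We prove all identities and estimates on $\mathcal D$. They extend to $\mathcal H$ by density.

**Case $m=0$.** Put $K(u)=\int_0^a2|p'|\xi^2dr$ and $S=E+K$. Then $P\le S\le P+2K$, which gives (ii).

Since $(r\xi)'=r(D+k\eta)$ and $p\lesssim\rho$, the Cauchy–Schwarz inequality gives

$$
\xi(r)^2\le G(r)\big\langle p(D+k\eta)^2\big\rangle\lesssim G(r)\|u\|^2,\qquad G(r)=\frac1{r^2}\int_0^r\frac{s\,ds}{p(s)} .\tag{4}
$$

The function $G$ is bounded on $(0,a/2]$. By Fubini's theorem and (3),

$$
\int_{a/2}^a|p'|\,G\,dr\le\frac4{a^2}\int_0^a\frac s{p(s)}\int_s^a|p'|\,dr\,ds<\infty .
$$

So $|p'|G$ is integrable. Hence $K$ and $S$ are bounded, and (i) follows by dominated convergence.

**Case $m\neq0$.** Put $v=\xi'-k\eta$, so that $M=v-\xi/r$. The first identity in (2) gives

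$$
rB^2M^2+2p'\xi^2+(B^2\xi^2)'=rB^2\Big(v^2-\frac{\xi^2}{r^2}+\frac{2k\xi\eta}r\Big).
$$

Integrate, insert the result in (1), and complete the square in $\eta$. This gives $E=S-K$ with

$$
\begin{aligned}
S(u)&=\Big\langle\gamma pD^2+B^2\Big[v^2+(m^2-1)\frac{\xi^2}{r^2}+\Big(\frac{m\eta}r+\frac{k\xi}m\Big)^2\Big]\Big\rangle+\Lambda\xi(a)^2,\\
K(u)&=\frac{k^2}{m^2}\langle B^2\xi^2\rangle+B(a)^2\xi(a)^2 .
\end{aligned}\tag{5}
$$

To prove (i), write

$$
(r\xi)'=rD+kr\eta-m\zeta=rM+kr\eta+2\xi .
$$

The first expression gives $\langle p\,|(r\xi)'|^2\rangle\lesssim\|u\|^2$, and the second gives $\langle B^2|(r\xi)'|^2\rangle\lesssim\|u\|^2$. Also $\langle(p+B^2)\xi^2\rangle\lesssim\|u\|^2$. Since $1\lesssim p+B^2$, we obtain

$$
r^2\xi(r)^2=2\int_0^r\xi\,(s\xi)'\,s\,ds\le\big\langle\xi^2+|(r\xi)'|^2\big\rangle\lesssim\|u\|^2\qquad(0<r\le a).\tag{6}
$$

Thus $u\mapsto\xi(a)$ is a bounded functional, and $S$ and $K$ are bounded. The integral $\int p'\xi^2dr$ in (1) is a bounded form too, since $|p'|\lesssim B^2/r+r$ by (2). By (6) and $B^2\lesssim r$, the integrand $rB^2\xi^2$ in $K$ is at most $C\|u\|^2$. Dominated convergence gives (i).

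To prove (ii), let $N=S+K+J$. As $k\ne0$, formula (5) shows in turn that

$$
\langle pD^2\rangle,\qquad\langle B^2\xi^2\rangle,\qquad\langle B^2\eta^2/r^2\rangle,\qquad\langle B^2\xi'^2\rangle
$$

are all $\lesssim N$. So is $\langle\xi^2\rangle$, because $1\lesssim\rho+B^2$. Only $X=\langle B^2\xi^2/r^2\rangle$ remains. By the last relation in (2) and an integration by parts,

$$
X\le B(a)^2\xi(a)^2-2\int_0^aB^2\xi\xi'\,dr+C\langle\xi^2\rangle\le K+\tfrac12X+2\langle B^2\xi'^2\rangle+C\langle\xi^2\rangle .
$$

Hence $X\lesssim N$. ∎

**Proof of the Proposition.** Let $m\ne0$. The hypothesis says that $m^2+k^2r^2\le m^4$ for $r\le b$. Hence every competitor $\psi$ satisfies

$$
V(\psi)\ge\frac2{m^2}\Big|\int_a^b\psi\psi'\,dr\Big|=\frac1{m^2},
$$

so $\Lambda\ge B(a)^2$. Also $(m^2-1)/r^2\ge k^2/m^2$. Thus $S\ge K$ in (5).

If $m=0$, then $k=0$, and

$$
\int_0^a2p'\xi^2dr=-4\int_0^ap\,\xi\xi'\,dr=\langle p(M^2-D^2)\rangle .
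$$

Therefore $E=\langle(\gamma-1)pD^2+(p+B^2)M^2\rangle\ge0$. ∎

## 3. Proof of (A)

Suppose that $\lambda=\lambda_{m,k}\in[-\infty,0)$. By the Proposition, $k\ne0$. Since $E$ and $J$ are continuous, $\lambda$ is also the infimum of $E/J$ over $\mathcal H\setminus\{0\}$.

**The infimum is attained.** Choose $u_n$ with $E(u_n)=-t_nJ(u_n)$, where $0<t_1\le t_2\le\cdots$ and $t_n\to-\lambda$. Then $K(u_n)>0$, so we may scale $u_n$ to have

$$
S(u_n)+t_nJ(u_n)=K(u_n)=1 .
$$

By (ii) the sequence is bounded, so a subsequence converges weakly to some $u$. By (i), $K(u)=1$, and thus $u\ne0$. For each fixed $l$, weak lower semicontinuity gives

$$
S(u)+t_lJ(u)\le1=K(u).
$$

That is, $E(u)/J(u)\le-t_l$. Letting $l\to\infty$ shows that $\lambda$ is finite and that $u$ attains it.

**The equations.** Let $u$ be any minimizer. Put $\mu=\sqrt{-\lambda}$ and

$$
T=\gamma pD+B^2M,\qquad F=\Big(\mu^2\rho+\frac{m^2B^2}{r^2}+\frac{2p'}r\Big)\xi-\frac{2B^2}rM .
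$$

The first variation of $E+\mu^2J$ vanishes at $u$. Varying $\eta$ and $\zeta$ gives

$$
\Big(\mu^2\rho+\frac{m^2B^2}{r^2}\Big)\eta=kT,\qquad\mu^2\rho\,\zeta=-\frac mr\gamma pD .\tag{7}
$$

The second equation is trivial if $m=0$. Varying $\xi$ by a smooth $\varphi$ that vanishes near $0$ gives

$$
\int_0^a\big(T\,(r\varphi)'+F\,r\varphi\big)\,dr+\Lambda\xi(a)\varphi(a)=0 .
$$

The function $F$ is integrable away from $0$, because $\|u\|$ and $\int|p'|\xi^2dr$ are finite. So $T$ is absolutely continuous up to $r=a$, and

$$
T'=F,\qquad aT(a)+\Lambda\xi(a)=0 .\tag{8}
$$

Equations (7) and (8) are the system (L) written in components (Appendix A).

**Regularity.** Insert $M=D-(2\xi+m\zeta)/r$ and (7) into the definition of $T$:

$$
T+\frac{2B^2}r\xi=\Big(\gamma p+B^2+\frac{m^2\gamma pB^2}{\mu^2\rho r^2}\Big)D .\tag{9}
$$

The coefficient of $D$ is bounded below by a positive constant. By (7) and (9), the functions $D,\zeta,\eta,M$ are linear combinations of $\xi$ and $T$ with $C^2$ coefficients on $(0,a)$. Hence

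$$
\xi'=M+\xi/r+k\eta,\qquad T'=F
$$

is a linear system for $(\xi,T)$ with $C^1$ coefficients. (It is the usual first-order form of the Hain–Lüst equation [4].) So $u\in C^2(0,a)$, and $u$ is smooth where $p$ is.

Finally, $p\xi\to0$ as $r\to a$. This follows from (6) if $m\ne0$, and from (4) if $m=0$, since $G\lesssim1/p$ near $a$. By (9), $pD\to0$. So $T(a)=\lim_{r\to a}B^2M$, and the interface condition also holds in the form used in [2], where the term $\gamma pD$ is omitted. ∎

## 4. Proof of (B)–(E)

For $k\ne0$ and $0\neq\xi\in C_c^\infty(0,a)$, take

$$
w=\xi'-\frac\xi r,\qquad\eta=\frac wk,\qquad\zeta=\begin{cases}0,&m=0,\\-2\xi/m,&m\ne0.\end{cases}
$$

Then $M=0$. Moreover, $D=2\xi/r$ if $m=0$, and $D=0$ otherwise. With $c_0=1$ and $c_m=1+4/m^2$, we get

$$
E(u)=\int_0^ah_m\xi^2\,dr+\frac{m^2}{k^2}\Big\langle\frac{B^2w^2}{r^2}\Big\rangle,\qquad J(u)=c_m\langle\rho\xi^2\rangle+\frac{\langle\rho w^2\rangle}{k^2}.\tag{10}
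$$

Let $|k|\to\infty$, and then concentrate $\xi$ near an arbitrary point. This yields

$$
\limsup_{|k|\to\infty}\lambda_{m,k}\le\inf_{0<r<a}\frac{h_m}{c_m\,r\rho}.\tag{11}
$$

**(B)** As in [2, Lemma 2.4], consider $r^{2\gamma}p$. It is positive on $(0,a)$ and zero at $a$. So $h_0=2r^{-2\gamma}(r^{2\gamma}p)'$ is negative on some interval. For $\xi$ supported there, (10) gives $E(u)<0$ for every $k\neq0$.

**(C)** If $h_m\ge0$ everywhere, then $E\ge\int h_m\xi^2dr\ge0$ by (1). Otherwise (11) gives $\lambda_{m,k}<0$ for large $|k|$, while $\lambda_{m,0}\ge0$ by the Proposition.

If $|k'|\ge|k|>0$, replace $(k,\eta)$ by $(k',k\eta/k')$. This leaves $D$ and $M$ unchanged, and increases neither $\eta^2$ nor $\Lambda$. So $\lambda_{m,k}<0$ implies $\lambda_{m,k'}<0$, which gives the threshold $k_m$.

Finally, $h_{\pm1}=-(rB^2)'/r$ is negative somewhere, because $rB^2$ is zero at $0$ and positive at $a$.

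**(D)** Let $\Gamma=\sup_{0<r<a}(-2p'/(r\rho))$. The two hypotheses make $\Gamma$ finite. By (1),

$$
E\ge\int_0^a2p'\xi^2dr\ge-\Gamma J
$$

for all $m,k$, so $\mu_{m,k}^2\le\Gamma$. The supremum of the growth rates is positive by (B).

**(E)** Near $a$ we have $p'\le0$ and $h_0/(r\rho)=2p'/(r\rho)+O(1)$. So if $|p'|/\rho$ is unbounded there, the right side of (11) is $-\infty$ for $m=0$. For $p=C(a-r)^\beta$, this happens exactly when $\gamma(\beta-1)<\beta$.

If $p'(0)\ne0$, then $p'(0)<0$ because $B^2\ge0$. Hence $h_1\to\frac43p'(0)<0$ as $r\to0$, and the right side of (11) is $-\infty$ for $m=1$. ∎

## Appendix A. The system (L) in components

This computation is standard [4], and we include it for completeness. We omit the exponential factor. As in [2], the plasma equations are posed on $0<r<a$, and the condition at the axis is $u\in\mathcal H$.

**The plasma.** Let $j=B'+B/r$, so that $jB=-p'$. Then

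$$
\nabla\cdot g=D,\qquad Q=\frac{imB\xi}re_r-(BM+j\xi)e_\theta-\frac{mB\eta}re_z,
$$

and therefore $g\cdot\nabla p+\gamma p\nabla\cdot g-\mathbf B\cdot Q=T$. The right side of the first equation of (L) equals

$$
\nabla T+\mathbf B\cdot\nabla Q+Q\cdot\nabla\mathbf B=\nabla T+\frac{imB}rQ-\frac{2B}rQ_\theta\,e_r+jQ_r\,e_\theta .
$$

Its $r$, $\theta$ and $z$ components are

$$
T'-F+\mu^2\rho\xi,\qquad\frac{im}r\gamma pD,\qquad i\Big(kT-\frac{m^2B^2}{r^2}\eta\Big).
$$

These involve $B$ only through $B^2$, so they also make sense at zeros of $B$. Equating them to $\mu^2\rho\,(\xi,-i\zeta,i\eta)$ gives exactly $T'=F$ and (7).

**The vacuum.** For $m=0$, take $\widehat Q=0$. For $m\ne0$, let $\psi$ be the minimizer in the definition of $\Lambda$, and put $\chi=r\psi'/(m^2+k^2r^2)$. The Euler–Lagrange equation of $V$ is $\chi'=\psi/r$. It implies that $\chi e^{i(m\theta+kz)}$ is harmonic, and that $V(\psi)=\int_a^b(\chi\psi)'dr=-\chi(a)$. Set

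$$
\widehat Q=imB(a)\xi(a)\,\nabla\big(\chi e^{\mu t+i(m\theta+kz)}\big).
$$

This field is divergence free and curl free. Its radial component is $imB(a)\xi(a)\psi/r$, which satisfies both conditions on $\widehat Q_r$ in (L). Also $B(a)\widehat Q_\theta(a)=\Lambda\xi(a)/a$.

**Pressure balance.** The remaining condition in (L) reads

$$
-T-\frac{B^2-|\widehat{\mathbf B}|^2}r\,\xi=B(a)\widehat Q_\theta\qquad\text{at }r=a .
$$

The second term tends to zero as $r\to a$, because $B^2-a^2B(a)^2/r^2=O(p)$ by (3), and $p\xi\to0$. What is left is the boundary condition in (8).

## Appendix B. Comparison with the notation of [2]

This appendix is not used in the proof. In [2], the radii $a,b$ are called $r_0,r_w$, and both $E$ and $J$ carry a factor $2\pi^2$.

For $m=0$, the energy of [2, §3.2] is (1). The squared norm of the space $X_k$ used there is $\langle p(D+k\eta)^2+B^2M^2\rangle+J$. It is equivalent to $\|u\|^2$ because $p\lesssim\rho$.

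For $m\ne0$, put $\kappa=m^2+k^2r^2$, $w=\xi'-\xi/r$ and $y=\eta/r-krw/\kappa$. Then

$$
M^2+\frac{m^2\eta^2}{r^2}=\kappa y^2+\frac{m^2w^2}\kappa .\tag{12}
$$

Inserting (12) into (1) gives the plasma energy of [2]. The vacuum energy there is $V(\psi)$, subject to $\psi(a)=mB(a)\xi(a)$ and $\psi(b)=0$. Its minimum is $\Lambda\xi(a)^2$.

The squared norm of the space $Y_{m,k}$ in [2] is

$$
\big\langle p(D+k\eta)^2+B^2(\xi^2/r^2+w^2+y^2)\big\rangle+J .
$$

By (12) and $p\lesssim\rho$, it is equivalent to $\|u\|^2$. For smooth $u$ with $\xi(0)=0$, it is finite exactly when $\zeta(0)=0$.

So $\mathcal H$ is $X_k$ or $Y_{m,k}$, and the two definitions of $\lambda_{m,k}$ agree.
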